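\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Zp}{{\mathbb Z}/p{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\begin{document}

\title{Sums of dilates modulo a prime beyond density one quarter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $p$ is a large prime and $\A\subset\Zp$ has at most $0.28\,p$ elements, then $|\A\pm2\cdot\A|\geq3|\A|-2$. This inequality is sharp and, up to the constant term, was conjectured by Plagne. Our proof allows any density below $9/32=0.28125$, whereas for $\A+2\cdot\A$ the inequality fails above the density $7/24=0.29166\dots$ For an arbitrary integer $t\neq0,\pm1$, we bound $|\A+t\cdot\A|$ from below with the coefficient $3-\varepsilon$ up to the density $1/6$.
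\end{abstract}

\maketitle

\section{Introduction}

For a subset $\A$ of an abelian group and an integer $t$, write $t\cdot\A=\{ta:a\in\A\}$. In the integers, the least possible size of $\A+t\cdot\A$ is well understood. Hamidoune and Plagne \cite{HP} proved that
\begin{equation}\label{integers}
|\A+t\cdot\A|\geq3|\A|-2
\end{equation}
for every finite $\A\subset\Z$ and every $t\neq0,\pm1$. For $|t|=2$, intervals give equality. Bukh \cite{B} found the right coefficient $|t|+1$ for every $t$, and Balog and Shakan \cite{BS} reduced his error term to a constant depending only on $t$.

Modulo a prime, sums may wrap around the group, and these bounds can survive only up to a certain density. Our main purpose is to locate this density, to within four per cent, for $\A+2\cdot\A$.

\section{The case of $\Zp$}

The modular problem was raised by Plagne \cite{P}, who conjectured that
\begin{equation}\label{conj}
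|\A+t\cdot\A|\geq\min\big((|t|+1)|\A|-c(t),\,p\big)
\end{equation}
for all $\A\subset\Zp$. His main theorem gives a coefficient which exceeds $2$ only for $|t|\neq3$ and for densities below $0.05$, and which is always less than $2.16$. For $|t|=2$, he obtains $2.08|\A|-2$ when $|\A|<p/35000$.

Fiz Pontiveros \cite{F} then showed, with the rectification theorem of Green and Ruzsa \cite{GR}, that the integer bounds hold below a very small density depending on $t$. He also showed that \eqref{conj} is false at densities close to $1/2$. Conlon and Lim \cite{CL} studied the regime where the density is fixed and $t$ is large. For three summands, Lev, Matolcsi, Pach and Varga \cite{LMPV} proved that $\A+\A-2\cdot\A=\Zp$ when $p>3$ and $|\A|>2p/7$, and Ju \cite{J} has recently replaced $2/7$ by $1/4+o(1)$.

Lower bounds for $|\A+t\cdot\A|$ can also be derived from theorems of $3k-4$ type for $\A+\B$, for which we refer to \cite{Gry}. However, such statements require the complement of $\A+\B$ to be larger than $|\A+\B|-|\A|-|\B|$. Even in their strongest form, they cannot give the coefficient $3$ beyond the density $1/4$. Our main result passes this barrier.

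\begin{Theorem}\label{Th1}
Let $t=\pm2$ and $\varepsilon>0$. If $p\geq p_0(\varepsilon)$ is a prime, then every $\A\subset\Zp$ satisfies
$$
|\A+t\cdot\A|\geq\min\left(3|\A|-2,\ |\A|+\Big(\frac9{16}-\varepsilon\Big)p,\ \frac23|\A|+\Big(\frac23-\varepsilon\Big)p,\ p\right).
$$
\end{Theorem}

\begin{Corollary}\label{corol}
If $p\geq p_0(\varepsilon)$ and $|\A|\leq(9/32-\varepsilon)p$, then $|\A\pm2\cdot\A|\geq3|\A|-2$.
\end{Corollary}

We do not compute $p_0$. The smaller primes can be absorbed in the additive constant, so that for $|t|=2$ inequality \eqref{conj} holds for every prime when $|\A|\leq0.28\,p$.

The range in Corollary \ref{corol} is nearly optimal. To see this, let $0<h<1/16$ and consider the following arcs of $\T={\mathbb R}/\Z$:
$$
I=\Big[\frac{1+2h}6,\frac{1-h}3\Big],\qquad
J=\Big[\frac h3,\frac{1-4h}{12}\Big],\qquad
J'=\Big[\frac{1+8h}{24},\frac{1-4h}{12}\Big].
$$
The set $U=I\cup(-I)\cup J$ has measure $5/12-2h$, and
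$$
2\cdot U=\Big[\frac{2h}3,\frac{1-4h}6\Big]\cup\Big[\frac{1+2h}3,\frac{2-2h}3\Big]
$$
is at distance $h$ from $-U$. So $U+2\cdot U$ misses $(-h,h)$, and $\A=\{x:x/p\in U\}$ satisfies
$$
|\A+2\cdot\A|\leq|\A|+\frac7{12}\,p+O(1).
$$
Hence, for $t=2$, inequality \eqref{conj} fails at every density in $(7/24,5/12)$. For $t=-2$, the set $U=I\cup(-I)\cup J'\cup(-J')$ has measure $5/12-8h/3$ and is at distance $h$ from $2\cdot U$. Taking $h<1/24$, we see that \eqref{conj} fails at every density in $(11/36,5/12)$.

The exact threshold for $t=2$ therefore lies between $27/96$ and $28/96$. We expect the upper value to be the true one, but we have not been able to prove it.

For the other values of $t$, including the case $|t|=3$ left aside in \cite{P}, a much shorter argument gives the following.

\begin{Theorem}\label{Th2}
Let $t\neq0,\pm1$ be an integer and $\varepsilon>0$. If $p\geq p_0(t,\varepsilon)$ is a prime, then every $\A\subset\Zp$ satisfies
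$$
|\A+t\cdot\A|\geq\min\big((3-\varepsilon)|\A|-2,\ (1/2-\varepsilon)p\big).
$$
\end{Theorem}

We work on the circle which, unlike $\Zp$, has a subgroup of order $2$. In Section \ref{secS} we slice sets along this subgroup. Slicing according to the size of the fibres is a classical device (see \cite{M}), and the language of trios is borrowed from \cite{BDM}. Section \ref{secN} contains the main argument, an induction which keeps track of the relation between a set and its dilate. Near-extremal sets are described in Section \ref{secE}. In Section \ref{secR} we return to $\Zp$ by Fourier analysis and the removal lemma, a combination also used in \cite{J}, and we finish with a rectification, as in \cite{P}. Theorem \ref{Th2} is proved in Section \ref{secT}.

\section{Proof of Theorem \ref{Th1}: slicing the circle}\label{secS}

Let $\mu$ be the Lebesgue measure on $\T$. We shall use Raikov's inequality (see \cite{K}): if $X$ and $Y$ are non-empty finite unions of arcs, then
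\begin{equation}\label{raikov}
\mu(X+Y)\geq\min(\mu(X)+\mu(Y),1).
\end{equation}

In Sections \ref{secS} to \ref{secE}, we fix $t=\pm2$ and write $T$ for multiplication by $t$ on $\T$. All sets in these sections are \emph{dyadic}, that is, finite unions of arcs with endpoints in $2^{-N}\Z$ for some $N\geq0$, and finite sets of points are neglected. The least such $N$ is the \emph{depth} of the set.

The \emph{slices} of $X$ are
$$
X^0=TX,\qquad X^1=\{y:\text{both preimages of $y$ under $T$ lie in }X\}.
$$
Both increase with $X$, and
$$
X^1\subset X^0,\qquad \mu(X^0)+\mu(X^1)=2\mu(X).
$$
If $0<\mu(X)<1$, the slices have smaller depth than $X$. For a word $u=u_1\dots u_n$ on $\{0,1\}$, let $X^u=(\cdots(X^{u_1})\cdots)^{u_n}$, and let $\bar u$ be the word obtained by exchanging $0$ and $1$.

For a set $A$ we write $a=\mu(A)$ and $a_u=\mu(A^u)$, and similarly with other letters. The mean of $a_u$ over the words of length $n$ is $a$. Once a \emph{level} $n\geq0$ is given, we put
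$$
\hat a=a_{0^n}=\max_u a_u,\qquad \check a=a_{0^n1}=\max_u a_{u1},
$$
where $u$ runs over the words of length $n$. Thus $a_{0^{n+1}}=2\hat a-\check a$. We also put
$$
M(A,C)=\max_u\,(a_u+c_{\bar u})\geq a+c,
$$
and we call $A$ and $C$ \emph{linked} at this level if $M(A,C)>\max(\hat a,\hat c)$.

A \emph{trio} is a triple $(A,B,C)$ such that $1_A*1_B*1_C(0)=0$. Its \emph{defect} is $r=1-a-b-c$. By \eqref{raikov}, $r\geq0$ if $abc>0$. If $(A,B,C)$ is a trio, then so is $(A^1,B^0,C^0)$. Indeed, if $y\in B$, $z\in C$ and $-Ty-Tz\in A^1$, then $-y-z\in A$. By symmetry and iteration, $(A^u,B^v,C^w)$ is a trio whenever $u_i+v_i+w_i=1$ for all $i$. For such words,
\begin{equation}\label{K}
a_u+b_v+c_w\leq1\qquad\text{if }a_ub_vc_w>0.
\end{equation}

\begin{Lemma}\label{pair}
Let $(A,B,C)$ be a trio with $abc>0$, and suppose that $A$ and $C$ are linked at level $n$.
\begin{itemize}
\item[(i)] We have $\hat b\leq1-M(A,C)$.
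\item[(ii)] If $\check b>0$, then $2M(A,C)+\check b\leq1+\check a+\check c$.
\item[(iii)] If $A$ and $B$ are also linked, $a>r$ and $\check a=0$, then $\check b=0$ or $\check c=0$.
\end{itemize}
The same holds for every permutation of the three sets.
\end{Lemma}

\begin{proof}
Let $u$ attain $M(A,C)$. Since the sets are linked, $a_u$ and $c_{\bar u}$ are positive. For (i), apply \eqref{K} to $(u,0^n,\bar u)$. For (ii), apply it to $(u0,0^n1,\bar u0)$, using $a_{u0}\geq2a_u-\check a$ and $c_{\bar u0}\geq2c_{\bar u}-\check c$. If (iii) failed, then (ii) would give $2(a+c)+\check b\leq1+\check c$ and $2(a+b)+\check c\leq1+\check b$. The sum of these inequalities says that $a\leq r$.
\end{proof}

The next lemma deals with the range of the $3k-4$ theorem.

\begin{Lemma}\label{small}
Let $(A,B,C)$ be a trio with $\min(a,b,c)>r\geq0$. There is a level at which
\begin{equation}\label{hats}
\hat a\leq a+r,\qquad\hat b\leq b+r,\qquad\hat c\leq c+r,
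\end{equation}
all three pairs are linked, and at least two of $\check a,\check b,\check c$ vanish. If $a+b\geq1/2$, then $\check c=0$ at this level.
\end{Lemma}

\begin{proof}
Suppose that the last two bounds of \eqref{hats} hold at some level. Then $\hat b,\hat c<b+c$, so $B$ and $C$ are linked, and Lemma \ref{pair}(i) gives the first bound. All pairs are then linked. By symmetry and Lemma \ref{pair}(iii), it is enough to find a level where two of the bounds \eqref{hats} hold and one of $\check a,\check b,\check c$ vanishes.

We use induction on the depth of $B$. If $a_1b_1c_1=0$, level $0$ is suitable. Otherwise put
\begin{equation}\label{xyz}
x=a_0-a,\qquad y=b_0-b,\qquad z=c_0-c.
\end{equation}
By symmetry we may assume that $x\leq y,z$. The trio $(A^1,B^0,C^0)$ has measures $a-x$, $b+y$, $c+z$ and defect at most $r-x$. So the induction hypothesis provides a level $n-1$ for it. At level $n$ for $(A,B,C)$, we get $\hat b\leq1-(a-x)-(c+z)\leq b+r$, likewise $\hat c\leq c+r$, and one of $\check b,\check c$ vanishes.

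Finally, if $\check c>0$, then $\check a=\check b=0$, and Lemma \ref{pair}(ii) gives $a+b<1/2$.
\end{proof}

\section{Proof of Theorem \ref{Th1} continued: nested trios}\label{secN}

We call a trio \emph{nested} if $TA\subset B$. In this case
\begin{equation}\label{nest}
a_{0v}\leq b_v\quad\text{for every word }v,
\end{equation}
and in particular $a\leq a_0\leq b$. Write $m=a+c$. A nested trio with $a,c>0$ is \emph{admissible} if
\begin{equation}\label{adm}
2a+b+c>1,\qquad m>\frac7{16},\qquad a+b+3c>1.
\end{equation}
The first condition means that $a>r$. The trio is \emph{rigid} at level $n$ if, at this level,
$$
\check a=0\quad\text{and}\quad\hat b\leq1-m.
$$

\begin{Lemma}\label{rigid}
Let $(A,B,C)$ be admissible and rigid at level $n$, and put $Q=1-M(A,C)$. Then $A$ is linked with $B$ and with $C$, and
$$
2a\leq2\hat a\leq\hat b\leq Q\leq1-m,\qquad\hat c\leq1-M(A,B).
$$
In particular $3a+c\leq1$. If $M(A,B)\geq1/2$, then $\check c=0$ and $\check b\leq\max(2Q-1,0)$.
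\end{Lemma}

\begin{proof}
By \eqref{nest} and \eqref{adm}, we have $2\hat a=a_{0^{n+1}}\leq\hat b\leq1-m<a+b$. So $A$ and $B$ are linked, and $\hat c\leq1-M(A,B)\leq1-a-b<m$. Since $\hat a\leq(1-m)/2<m$, the sets $A$ and $C$ are linked too, and $\hat b\leq Q$. If $\check c>0$, then $\check b=0$ by Lemma \ref{pair}(iii), and $M(A,B)<1/2$ by Lemma \ref{pair}(ii). If $\check c=0$, Lemma \ref{pair}(ii) gives the bound on $\check b$.
\end{proof}

\begin{Proposition}\label{main}
Every admissible trio is rigid at some level.
\end{Proposition}

The proof is by induction on the depth of $B$, and occupies the next four subsections.

\subsection{First reductions}
Suppose that $c>r$, and take the level given by Lemma \ref{small}. There $\hat b\leq b+r=1-m$. If $\check a>0$, then $\check b=\check c=0$, so that $\hat b\leq1/2$ and, by Lemma \ref{pair}(ii), $\check a\leq1-2b-2c$. It follows that
$$
2a\leq a_{0^{n+1}}+\check a\leq\hat b+\check a\leq3/2-2b-2c,
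$$
that is, $r\geq1/4$. This contradicts $1=a+b+c+r>4r$. So $\check a=0$ and the trio is rigid.

We may therefore assume that $c\leq r<a\leq b$, which implies
\begin{equation}\label{large}
a>m/2,\qquad a+b>1/2,\qquad b>1/4.
\end{equation}
If $a_1=0$, the trio is rigid at level $0$, so we assume that $a_1>0$. Then $b_1>0$ as well. Otherwise \eqref{K} would give $1\geq a_1+2b+c\geq a_1+a_0+b+c=2a+b+c$.

Define $x,y,z$ by \eqref{xyz}, and note that $b\geq a+x$. Put $A'=A^0\cap T^{-1}B^1$. Since $A^0$ and $T^{-1}B^1$ both lie in $B$, we have $a'\geq a+x-y$. We obtain three nested trios whose middle sets have smaller depth than $B$:
$$
\begin{array}{lll}
\tau_A=(A^1,B^0,C^0),&\text{with measures}&(a-x,\ b+y,\ c+z),\\
\tau_B=(A',B^1,C^0),&\text{with measures}&(a',\ b-y,\ c+z),\\
\tau_C=(A^0,B^0,C^1),&\text{with measures}&(a+x,\ b+y,\ c-z).
\end{array}
$$
We argue according to which of $x,y,z$ is the smallest. When one of these trios is considered at level $n-1$, the unprimed symbols $\hat a,\check a,\dots$ refer to $(A,B,C)$ at level $n$.

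\subsection{The case $z<\min(x,y)$}
Suppose first that $c_1>0$. The trio $\tau_C$ satisfies the first two conditions of \eqref{adm}. If it satisfies the third, then it is rigid at some level $n-1$. As $x>z$, the trio $(A,B,C)$ is then rigid at level $n$.

If not, then $a+b+3c+x+y-3z\leq1$. This forces $x+y<3z$, hence $x-y+z>0$ and $x-2y+3z>0$. So $\tau_B$ satisfies the last two conditions of \eqref{adm}. Using $b\geq a+x$, we also get
$$
a'\geq a+x-y\geq3m-1+3(x-z)>3m-1.
$$
Thus $3a'+c+z>2(3m-1)+m>1$. Since $b-y\geq a'$, the trio $\tau_B$ is admissible, hence rigid, and this contradicts Lemma \ref{rigid}.

It remains to exclude the possibility $c_1=0$. In that case $z=c$ and $c_0=2c$. Let $r_1,r_2\geq0$ be the defects of $(A^1,B^0,C^0)$ and $(A^0,B^1,C^0)$. From \eqref{adm} and $b\geq a+x$ we get
$$
r_1+r_2=2(1-a-b-2c)<\min(2c,\,1/4-2x),\qquad 0\leq r_1\leq1-2m-y.
$$
So $x,y<1/8$. As $x>c$, we have
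$$
b_0\geq a_0>7/16,\qquad a_1>7/16-2x,\qquad b_1\geq a_0-y>5/16.
$$
Hence Lemma \ref{small}, including its last assertion, applies to both trios. In both cases the level $n-1$ that it provides satisfies $c_{0^n}<2c_0\leq c_{0^{n+1}}$, so it is the same level.

The first trio gives $\hat b\leq1-a_1-2c=a_0+1-2m$. Therefore
$$
\check a=2\hat a-a_{0^{n+1}}\geq2a_0-\hat b>a_0-1/8>0.
$$
In the second trio, the two vanishing quantities must then be those of $B^1$ and $C^0$. Lemma \ref{pair}(ii) gives
$$
\check a\leq1-2b_1-4c=a_0-b_1+r_2-2c<a_0-5/16,
$$
a contradiction.

\subsection{The case $y\leq\min(x,z)$}
Here $a'\geq a$, and none of the three expressions in \eqref{adm} decreases when we pass to $\tau_B$. So $\tau_B$, which we write as $(A',B',C')$, is rigid at some level $n-1$. Put $Q=1-M(A',C')$. By Lemma \ref{rigid} and \eqref{large},
$$
7/16<2a\leq2a'\leq Q\leq1-m<9/16.
$$
We claim that
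\begin{equation}\label{claim}
M(A',B')\geq4a'-Q/2,\qquad M(B',C')\geq4a'+2c'-1+Q/2.
\end{equation}
If $n=1$, this follows from $2a'\leq b'\leq Q=1-a'-c'$. If $n\geq2$, we separate the words of length $n-1$ according to their last letter. By \eqref{nest} and rigidity, $b'_{v0}\geq a'_{0v0}=2a'_{0v}$, so the mean of $b'_{v0}$ is at least $2a'$. Since $a'_{v0}\leq Q/2$, the mean of $a'_{v1}$ is at least $2a'-Q/2$. Since $a'_{v1}+c'_{\bar v0}\leq1-Q$, the mean of $c'_{v0}$ is at most $1-2a'-Q/2$. So the mean of $c'_{v1}$ is at least $2a'+2c'-1+Q/2$. Averaging $a'_{v1}+b'_{\bar v0}$ and $b'_{v0}+c'_{\bar v1}$ over $v$ now proves \eqref{claim}.

The first inequality of \eqref{claim} gives $M(A',B')>19/32$. By Lemma \ref{rigid},
$$
\check c=0,\qquad\check b'\leq\max(2Q-1,0),\qquad\hat c\leq1-4a+Q/2<13/32<m.
$$
The second one gives
$$
M(B',C')\geq2m+2a-1+Q/2>5/16+Q/2>\max(Q,1/2).
$$
Thus $B'$ and $C'$ are linked, and $2M(B',C')>1+\check b'$. We apply Lemma \ref{pair} to the larger trio $(A^0,B',C')$ and obtain
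$$
\check a=0,\qquad\hat a\leq2-2m-2a-Q/2.
$$
If $\hat a<m$, then $A$ and $C$ are linked at level $n$. So $\hat b\leq1-m$, and $(A,B,C)$ is rigid.

Suppose finally that $\hat a\geq m$. Then $a\leq Q/2\leq2-3m-2a$, so $a<11/48$ and $c>5/24$. As $a>m/2>7/32$, we also have
$$
\hat a\leq2-2m-3a<15/32,\qquad\hat c\leq3-3m-6a<3/8.
$$
Moreover $\hat b\geq2\hat a>7/8$, so by \eqref{K} we have $a_u+c_{\bar u}<1/8$ whenever both terms are positive. Hence $\frac{32}{15}a_u+\frac83c_{\bar u}\leq1$ for every word $u$ of length $n$. Averaging gives $\frac7{15}+\frac59<1$, which is false.

\subsection{The case $x\leq\min(y,z)$}
Now $\tau_A$ is admissible, hence rigid at some level $n-1$, and $M(A^1,B^0)\geq a+b>1/2$. By Lemma \ref{rigid}, at level $n$ we have
$$
\hat b\leq1-m,\qquad\check c=0,\qquad\hat c\leq1-a-b<m.
$$
So we only have to prove that $\check a=0$. Assume that $\check a>0$.

On the words $u$ of length $n$, define
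$$
F(u)=a_{u0},\qquad L(u)=a_{u1},\qquad G(u)=2b_u,\qquad H(u)=c_{\bar u0}=2c_{\bar u}.
$$
We write $\av{\cdot}$ for the mean over all words, and $\av{\cdot}_i$ for the mean over the words \emph{ending} in $i$. Thus $\av{F+L}=2a$, $\av G=2b$ and $\av H=2c$. Let $\ell=\av L$, and let $\phi$ be the proportion of words with $H=0$.

Since $\tau_A$ is rigid, $L$ vanishes on the words \emph{beginning} with $1$. Together with $F(0v)\geq F(1v)$, this gives $2x=a_0-a_1\geq\ell$. Therefore
\begin{equation}\label{ell}
2b\geq2a+\ell.
\end{equation}
Since $A^1$ and $C^0$ are linked, some word has $F,H>0$ and $F+H\geq2m$. Define $Q$ and $P$ by
$$
2-2Q=\max\{F(u)+H(u):F(u),H(u)>0\},\qquad P=\max(Q,1/2).
$$
Applying \eqref{K} at a maximizing word, as in Lemma \ref{pair}, and using \eqref{nest}, we find
\begin{equation}\label{basic}
F\leq\hat b\leq Q\leq1-m,\qquad\check b\leq2P-1<1/8,\qquad H<2m\leq2-2Q.
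\end{equation}

\smallskip
\emph{The sets $B$ and $C$.} If $G(u),H(u)>0$, then \eqref{K} applied to $(0^n1,u0,\bar u0)$ gives
$$
G(u)+H(u)\leq1+\check b-\check a\leq2P-\check a.
$$
Since $G\leq2P$ and $H\leq1$, we have $G+H\leq2P$ everywhere. In particular $m\leq b+c\leq P$. Put
$$
d=\min(\check a,\,2P-2m)\geq0.
$$
Then $G+H\leq2P-d$ wherever $H>0$, and so
\begin{equation}\label{GH}
2b+2c\leq2P-(1-\phi)d,\qquad\av{G+H}_0\leq2P-(1-2\phi)d.
\end{equation}
If $d=\check a$, then $L\leq d$. If $d=2P-2m$, we combine \eqref{ell} and \eqref{GH}. In this way we see that one of the following holds:
$$
\text{(a)}\quad L\leq d\ \text{ everywhere, and so }\ell\leq d/2;\qquad\qquad\text{(b)}\quad\ell\leq\phi d.
$$
Note also that $d<1/4$, so that $Q+d<2-2Q$.

\smallskip
\emph{The sets $A$ and $C$.} We claim that $F+L+H\leq2-2Q$ wherever $H>0$. If $L(u)=0$, this follows from the definition of $Q$ and \eqref{basic}. If $L(u)>0$, then \eqref{K} applied to $(u1,0^{n+1},\bar u0)$ gives $L(u)+H(u)\leq1-2\hat b+\check b$. Since $\hat b>1/4$, we get
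$$
F(u)+L(u)+H(u)\leq1-\hat b+\check b<7/8<2-2Q,
$$
as claimed. Under either (a) or (b), the words with $H=0$ contribute at most $\phi d$ to $\av L$. Hence
\begin{equation}\label{phi}
2m\leq(1-\phi)(2-2Q)+\phi(Q+d).
\end{equation}

\smallskip
\emph{The dilation.} By \eqref{nest}, $G(v0)\geq2F(0v)$. With \eqref{adm} and \eqref{GH}, this yields
$$
\av G_0\geq2\av F=4a-2\ell>2-2b-2c-2\ell\geq2-2P+(1-\phi)d-2\ell.
$$
The second inequality of \eqref{GH} then gives $\av H_0<4P-2+2\ell-(2-3\phi)d$. We insert this and $\av F_0\leq Q$ in $4m=\av{F+L+H}_0+\av{F+L+H}_1$, and obtain
\begin{equation}\label{key}
4m<4P-Q+R+2\ell-(2-3\phi)d,
\end{equation}
where
$$
R=\av L_0+\av{F+L+H}_1-(2-2Q).
$$
We always have $R\leq2\ell$, because $F+H\leq2-2Q$ everywhere. Under (a), we have $F+L+H\leq2-2Q$ everywhere, so $R\leq\av L_0$.

\smallskip
\emph{Conclusion if $Q<1/2$.} Here $P=1/2$ and $\ell\leq d<1/8$. We have $4a>2-2b-2c\geq1$ and $2a\leq Q+\ell$, so $Q>1/2-\ell>3/8$. If $\phi\geq1/2$, then \eqref{phi} gives $4m\leq2-Q+d<7/4$, which is false. So $\phi<1/2$. Then $\ell\leq d/2$ under either (a) or (b), and $Q>7/16$. Now \eqref{key} gives
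$$
4m<2-Q+3\phi d<2-\frac7{16}+\frac3{16}=\frac74,
$$
a contradiction.

\smallskip
\emph{Conclusion if $Q\geq1/2$.} Here $P=Q$. Put $s=1-m-Q$, so that $0\leq s<1/16$. Then
$$
4m-3Q>\frac1{16}+3s,\qquad 2-3Q-d\geq2-5Q+2m>\frac1{16}+5s.
$$
Inequality \eqref{phi} reads $\phi(2-3Q-d)\leq2s$, so
\begin{equation}\label{phis}
\phi\leq\frac{2s}{1/16+5s}<\frac13.
\end{equation}
If $n=1$, there are only two words, so $\phi=0$. Then $R+2\ell\leq4\ell\leq2d$, and \eqref{key} gives $4m<3Q$, which is false.

If $n\geq2$, then $R+2\ell\leq3d/2$. Under (a), this holds because half of the words ending in $0$ begin with $1$, so that $\av L_0\leq d/2$. Under (b), it holds because $4\ell\leq4d/3$. So \eqref{key} gives
$$
\frac1{16}+3s<\Big(3\phi-\frac12\Big)d.
$$
As $d<1/4$, this forces $\phi>1/4$, and then $s>1/48$ by \eqref{phis}. But now the left-hand side exceeds $1/8$, while the right-hand side is less than $1/8$. This contradiction completes the proof of Proposition \ref{main}. \qed

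\subsection{Two consequences}
A nested trio with $3a+c>1$ satisfies the first condition of \eqref{adm}, but it cannot be admissible. If $0<a\leq1/2$, it must therefore have $c=0$, or $a+c\leq7/16$, or $2a+3c\leq1$. None of these is compatible with $a\leq9/32$. Hence
\begin{equation}\label{star}
3a+c\leq1\quad\text{for every nested trio with }a\leq9/32.
\end{equation}
Taking $B=TA$ and $C=\T\setminus(-(A+B))$, we also obtain, for every dyadic set $A$ of measure $a\leq1/2$,
\begin{equation}\label{circle}
\mu(A+t\cdot A)\geq\min\Big(3a,\ a+\frac9{16},\ \frac{2+2a}3\Big).
\end{equation}

\section{Proof of Theorem \ref{Th1} continued: near-extremal sets}\label{secE}

A \emph{Bohr interval} is a set $\{\xi\in\T:N\xi\in I\}$, where $N$ is a non-zero integer and $I$ is an arc. We use the inverse theorem for \eqref{raikov}, due to Candela and de Roton \cite{CR}, in the form given by Tao \cite{T}. For every $\varepsilon>0$ there is $\delta>0$ with the following property: if $X,Y\subset\T$ are compact, if $\mu(X)$, $\mu(Y)$ and $1-\mu(X)-\mu(Y)$ are at least $\varepsilon$, and if $\mu(X+Y)\leq\mu(X)+\mu(Y)+\delta$, then $X$ differs from a Bohr interval by a set of measure at most $\varepsilon$.

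\begin{Lemma}\label{stab}
Let $A$ run through a sequence of dyadic sets whose measures $a$ converge to a limit in $(0,9/32)$, and suppose that $\mu(A+t\cdot A)\leq3a+o(1)$. Then $A$ differs from a Bohr interval by a set of measure $o(1)$.
\end{Lemma}

\begin{proof}
Let $B=TA$ and $C=\T\setminus(-(A+B))$. Choose $\eta>0$ tending to $0$ such that $3a+c\geq1-\eta^3$. Let $n$ be the least level at which $\hat b=\mu(T^{n+1}A)$ exceeds $a+\eta$, and write $\hat b=a+\theta$. Then $\hat a\leq a+\eta$.

For each word $u$ of length $n$, the trio $(A^u,T^nB,C^{\bar u})$ is nested. By \eqref{star}, the quantity $D(u)=1-3a_u-c_{\bar u}$ is non-negative, and its mean is at most $\eta^3$. So $D(u)<\eta/2$ except for a proportion at most $2\eta^2$ of the words. We claim that some word satisfies
\begin{equation}\label{word}
D(u)<\eta/2,\qquad a_u\leq\hat b-\eta/2,\qquad a_u=a+o(1).
\end{equation}
At least half of the words have $a_u\geq a-\eta$, and this proves the claim if $\theta\geq2\eta$.

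Suppose that $\theta<2\eta$. A proportion at least $\eta/2$ of the words have $a_u\leq a+\eta/2$, so one of them has $D(u)<\eta/2$. To bound $a_u$ from below, take $v$ with $a_v+b_{\bar v}\geq2a$. The sets $A^v$ and $T^{-1}B^{\bar v}$ both lie in $T^{-1}(T^nB)$, so their intersection has measure at least $a-\theta$. This intersection forms a nested trio with $B^{\bar v}$ and $T^nC$. By \eqref{star}, $\hat c\leq1-3a+3\theta$. Hence $3a_u\geq3a-3\theta-\eta/2$, and the claim follows.

By \eqref{word}, we have $2a_u+\hat b+c_{\bar u}>1$ and $c_{\bar u}=1-3a+o(1)$. Thus the trio $(A',B',C')=(A^u,T^nB,C^{\bar u})$ is eventually admissible, hence rigid at some level $k$. Lemma \ref{rigid} gives
$$
2a'\leq2\hat a'\leq\hat b'\leq1-M(A',C')\leq1-a'-c',
$$
and both ends are $2a+o(1)$. So each of $a'_w$ and $a'_w+c'_{\bar w}$ has its maximum within $o(1)$ of its mean. There is therefore a word $w$ of length $k$ with $a'_w=a+o(1)$ and $c'_{\bar w}=1-3a+o(1)$.

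The sets $X=A^{uw}$ and $Y=T^{n+k}B$ have measures $a+o(1)$ and $2a+o(1)$, and $\mu(X+Y)\leq1-c'_{\bar w}=3a+o(1)$. By the inverse theorem, $X$ is within $o(1)$ of a Bohr interval. Finally, in the inclusions
$$
X\subset T^kA',\qquad A'\subset T^{-k}(T^kA'),\qquad A'\subset T^nA,\qquad A\subset T^{-n}(T^nA),
$$
all the sets have measure $a+o(1)$. So $A$ is within $o(1)$ of $T^{-n-k}X$, and hence of a Bohr interval.
\end{proof}

\section{Proof of Theorem \ref{Th1} concluded: transference and rectification}\label{secR}

Green's removal lemma \cite{G} states that if three subsets of $\Zp$ give $o(p^2)$ solutions to $x_1+x_2+x_3=0$, then all the solutions can be destroyed by deleting $o(p)$ elements from each set. We write $e(\xi)=\exp(2\pi i\xi)$.

\begin{Lemma}\label{transfer}
Let $t\neq0$ be a fixed integer, and let $\A\subset\Zp$ with $p\to\infty$. After an invertible dilation of $\A$, there is $\A'\subset\A$ with $|\A\setminus\A'|=o(p)$ such that the set
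$$
U=\bigcup_{x\in\A'}\Big(\frac{x-1/2}p,\frac{x+1/2}p\Big)\subset\T
$$
satisfies $\mu(U+t\cdot U)\leq|\A+t\cdot\A|/p+o(1)$.
\end{Lemma}

\begin{proof}
Let $\C$ be the complement of $\A+t\cdot\A$, and put $\widehat{1_\A}(k)=\sum_{x\in\A}e(kx/p)$. The number of $(x,y,z)\in\A\times\A\times\C$ with $x+ty+j=z$ is
$$
\nu(j)=\frac1p\sum_k\widehat{1_\A}(k)\,\widehat{1_\A}(tk)\,\overline{\widehat{1_\C}(k)}\,e(kj/p),
$$
and $\nu(0)=0$. Fix $\gamma>0$. By Parseval's identity, at most $\gamma^{-2}$ frequencies $k$ have $|\widehat{1_\A}(k)|\geq\gamma p$. For large $p$, Dirichlet's theorem gives $q\not\equiv0$ such that $|e(kjq/p)-1|\leq\gamma$ for all these $k$ and all $|j|\leq|t|$. For such $j$, the Cauchy--Schwarz inequality yields
$$
\nu(jq)=\nu(jq)-\nu(0)\leq2\gamma\sum_k|\widehat{1_\A}(tk)|\,|\widehat{1_\C}(k)|\leq2\gamma p^2.
$$
We dilate so that $q=1$, and let $\gamma$ tend slowly to $0$. Applying the removal lemma once for each $j$, we obtain $\A'$ such that $\A'+t\cdot\A'+\{-|t|,\dots,|t|\}$ contains only $o(p)$ elements of $\C$. The arcs of length $1/p$ attached to the elements of this sumset cover $U+t\cdot U$, up to finitely many points.
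\end{proof}

Suppose that Theorem \ref{Th1} is false for some $\varepsilon$. Take a sequence of counterexamples with $p\to\infty$ and $|\A|/p\to\alpha$. In particular $|\A+t\cdot\A|<3|\A|-2$. By the Cauchy--Davenport theorem, $\alpha\leq1/2$.

Assume first that $\alpha=0$. Ruzsa's inequality $|\A+\A|\,|\B|\leq|\A+\B|^2$, with $\B=t\cdot\A$, gives $|\A+\A|\leq9|\A|$. By the theorem of Green and Ruzsa \cite{GR}, a set with bounded doubling and density $o(1)$ lies in an arithmetic progression of length $o(p)$. So $\A+t\cdot\A$ can be computed in the integers, and we contradict \eqref{integers}. This is the argument of \cite{F}.

Now let $\alpha>0$. Take $\A'$ and $U$ from Lemma \ref{transfer}, and a dyadic set $A\subset U$ of measure $\alpha+o(1)$, which we may take to be at most $1/2$. If $\alpha\geq9/32$, then $3\alpha\geq\alpha+9/16$, and \eqref{circle} shows that $\A$ is not a counterexample for large $p$.

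So $0<\alpha<9/32$, and Lemma \ref{stab} shows that $U$ is within $o(1)$ of a Bohr interval. Hence, for some integer $N\neq0$,
$$
\frac{\sin\pi\alpha}\pi-o(1)\leq\Big|\int_Ue(N\xi)\,d\xi\Big|=\frac{|\widehat{1_{\A'}}(N)|}p\,\Big|\frac{\sin(\pi N/p)}{\pi N/p}\Big|.
$$
In particular $p\nmid N$. After dilating $\A$ by $N$ and translating it, we have
$$
\sum_{x\in\A}\cos(2\pi x/p)\geq\Big(\frac{\sin\pi\alpha}\pi-o(1)\Big)p.
$$
Represent the residues by integers in $(-p/2,p/2)$. The sum above is within $o(p)$ of its largest possible value for a set of this size, and the cosine is strictly decreasing on $[0,\pi]$. Therefore $\A_0=\A\cap[-\alpha p/2,\alpha p/2]$ has $\alpha p+o(p)$ elements.

By \eqref{integers}, the set $\A_0+t\cdot\A_0$ has at least $3\alpha p-o(p)$ elements, all in $[-3\alpha p/2,3\alpha p/2]$. So $\A+t\cdot\A$ contains only $o(p)$ residues from the gap $(3\alpha p/2,\,p-3\alpha p/2)$.

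Suppose that some $x\in\A$ has $|x|\geq0.15\,p$. By symmetry we may take $x>0$. The set $x+t\cdot\A_0$ contains all but $o(p)$ of the integers of $[x-\alpha p,x+\alpha p]$ which have the parity of $x$. Since $\alpha/2<0.141$, this interval meets the gap in an interval of length at least $\min(2\alpha,0.009)\,p$, which is impossible.

Hence $\A\subset(-0.15\,p,0.15\,p)$. All the sums $x+ty$ then lie in $(-p/2,p/2)$, and \eqref{integers} gives $|\A+t\cdot\A|\geq3|\A|-2$. This contradiction proves Theorem \ref{Th1}. \qed

\section{Proof of Theorem \ref{Th2}}\label{secT}

Sets of density $o(1)$ are handled by rectification, as above. By Lemma \ref{transfer}, it is then enough to prove that
$$
\mu(A+t\cdot A)\geq\min(3a,1/2)
$$
for every finite union of open arcs $A$ of measure $a>0$. By \eqref{raikov} we may assume that $a<1/4$. Put $B=t\cdot A$ and $S=A+B$, and note that $\mu(B)\geq a$.

Let $n\geq0$ be the least integer with $\mu(t^{n+1}\cdot A)\geq2a$, and let $K$ be the subgroup of $\T$ of order $|t|^n$. For $0\leq\lambda\leq1$, put
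$$
A_\lambda=\{\xi:|A\cap(\xi+K)|>\lambda|K|\},
$$
and define $B_\lambda$ and $S_\lambda$ likewise. Their measures $f(\lambda)$, $g(\lambda)$, $\sigma(\lambda)$ are non-increasing functions with integrals $a$, $\mu(B)$, $\mu(S)$. By the choice of $n$, we have $f(0)<2a\leq g(0)$. So $f$ is positive exactly on an interval $[0,q)$ with $q>1/2$.

For $\lambda,\lambda'<1$ we have
\begin{equation}\label{incl}
A_\lambda+B_0\subset S_\lambda,\qquad A_{\lambda'}+B_{1-\lambda'}\subset S_\lambda,\qquad A_{1/2}+B_{\lambda/2}\subset S_\lambda.
\end{equation}
The first inclusion is clear, and the second is the pigeonhole principle. For the third, let $X,Y\subset K$ be non-empty with $|X|>|K|/2$ and $X+Y\neq K$, and let $H$ be the stabilizer of $X+Y$. Then $|X+H|+|Y+H|\leq|K|$, so $|X+H|\geq|Y+H|+|H|$. Kneser's theorem \cite{K} gives
$$
|X+Y|\geq|X+H|+|Y+H|-|H|\geq2|Y|,
$$
as required.

If $f(0)+g(0)>1$, then $\sigma(\lambda)\geq\min(1,f(\lambda)+g(0))\geq f(\lambda)/f(0)$ for $\lambda<q$. So $\mu(S)\geq a/f(0)>1/2$.

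Otherwise, let $\rho$ be the largest value of $f(\lambda)+g(1-\lambda)$ with both terms positive, or $0$ if there is none. Put $\tau=\min(\rho,2a)$. We use the first inclusion of \eqref{incl} for $\lambda<q$, and the other two for $\lambda\geq q$. This gives
$$
\sigma(\lambda)\geq f(\lambda)+\max(g(\lambda/2),\tau)\qquad(0\leq\lambda<1).
$$
It remains to show that $W=\int_0^1\max(g(\lambda/2),\tau)\,d\lambda$ is at least $2a$. This is clear if $\tau=2a$ or if $g(1/2)=0$. In the remaining case, $f(\lambda)+g(1-\lambda)$ is at most $2a$ on $[0,1/2]$ and at most $\tau$ on $[1/2,q)$. Integrating it over $[0,1]$, we get
$$
2a\leq a+\Big(q-\frac12\Big)\tau+\int_0^{1-q}g(\lambda)\,d\lambda.
$$
Splitting the integral $W$ at $\lambda=2-2q$, we conclude that
$$
W\geq2\int_0^{1-q}g(\lambda)\,d\lambda+(2q-1)\tau\geq2a,
$$
and Theorem \ref{Th2} follows. \qed

\end{document}
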